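# Super-universality of 2D and 3D random quantum clock and Potts models in the strong-disorder limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random quantum $q$-state clock and Potts Hamiltonians are studied on $\mathbb Z^d$, for any $q$ and $d$, with bounded logarithms of the transverse fields. Their structure factor is proved to lie between two predictions of the Ising Strong-Disorder Renormalization Group, whose control parameters are shifted by $\pm O(\Delta^{-1/2})$, where $\Delta$ is the disorder strength. The bounds hold for each sample, at all imaginary times and uniformly in the volume. As a consequence, the critical points of all these models converge to a common value. Outside a window of width $O(\Delta^{-1/2})$, their magnetization and gap inherit the power laws of the Ising renormalization flow. The clock model is shown to have Griffiths singularities at strong disorder. The interior of the window is not treated.

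## I. Introduction

The critical exponents of a pure magnet depend on the symmetry broken at the transition. Strong quenched disorder appears to remove this dependence in quantum systems. Fisher analyzed the random transverse-field Ising chain [1] with the Strong-Disorder Renormalization Group (SDRG) [2] and found an Infinite-Disorder Fixed Point. Senthil and Majumdar argued that it also governs the Potts and clock chains for every number of states $q$ [3]. Motrunich *et al.* proposed the same super-universality in higher dimensions [4].

For $d\ge2$ the evidence is numerical. The Ising decimation rules were iterated on large lattices by Kovács and Iglói [5]. Anfray and Chatelain did the same for the Potts [6] and clock [7] rules and found exponents compatible with, or close to, the Ising ones. They also reported a chaotic flow for the clock rules at weak disorder, and saw no Griffiths phase in Monte Carlo simulations of the clock model. Quantum Monte Carlo supports super-universality for $q=2,3$ [8], but the Ising estimates themselves depend on the disorder distribution at accessible sizes [9,10].

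These SDRG calculations assume that the decimation rules describe the Hamiltonian. This is not obvious even for broad distributions, since a large system contains arbitrarily large regions of comparable couplings where perturbation theory fails. Rigorous multiscale analyses of space-time percolation give sufficient conditions for order or disorder [11,12]. The closest work known to us is that of Ménard and Singh [13], who control the contact process by a cluster-merging procedure. Their comparison is one-sided and does not locate the transition.

In this work, the clock and Potts Hamiltonians are compared from both sides with the Ising SDRG itself. Section II introduces the models and their classical analogues. The main inequality is stated in Sec. III and proved in Secs. IV and V. Its consequences for the critical behavior are drawn in Sec. VI.

## II. The quantum models and their classical analogues

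Consider a finite subset of $\mathbb Z^d$. On site $i$, let $\Omega_i$ be the diagonal matrix with entries $e^{2i\pi n/q}$ and $M_i$ the cyclic shift. The Hamiltonian is

$$H=-\sum_{(i,j)}J_{ij}\,u(\Omega_i\Omega_j^+)-\sum_i h_i\,u(M_i),\qquad h_i=e^{-\Delta\beta_i},\quad J_{ij}=e^{-\Delta\zeta_{ij}}, \tag{1}$$

with nearest-neighbor bonds. Here $u(X)=X+X^+$ for the clock model ($q\ge3$) and $u(X)=\sum_{n=1}^{q-1}X^n$ for the Potts model ($q\ge2$, including Ising). We study the ground-state structure factor

$$S(t)=\sum_{x,y}\langle0|\Omega_x\,e^{-t(H-E_0)}\,\Omega_y^+|0\rangle . \tag{2}$$

Discretize imaginary time, with a small dyadic step $\delta$, on a long circle. This gives classical spins $\phi=2\pi\sigma/q$.

- Space edges have weight $\exp[\delta J_{ij}u(e^{i(\phi-\phi')})]$.
- Time edges carry a ferromagnetic clock or Potts interaction, fixed so that a unit jump of $\sigma$ has relative weight $h_i\delta$.

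Each term of (2) is a limit of $\langle F\rangle$, with $F=\cos(\phi_{x,0}-\phi_{y,t})$. All estimates below are uniform as $\delta\to0$ and the circle grows.

We use the inequality of Messager, Miracle-Solé and Pfister [14], which extends Ginibre's [15]. For plane rotators with weight $\exp\sum_\alpha J_\alpha\cos(m_\alpha\cdot\phi)$, with $J_\alpha\ge0$ and integer vectors $m_\alpha$, the average of any $\cos(m\cdot\phi)$ does not increase when the terms are replaced by $J'_\alpha\cos(m_\alpha\cdot\phi-\psi_\alpha)$ with $|J'_\alpha|\le J_\alpha$. Infinite couplings restrict the spins to $\mathbb Z_q$ or identify two spins. In particular, *contracting* an edge, that is, identifying its ends, does not decrease $\langle F\rangle$.

**Lemma 1.** *In such a ferromagnet, let an edge of weight $w(\sigma-\sigma')$ be deleted with probability $p$ and contracted otherwise. On average, $\langle F\rangle$ does not decrease if $p\le\min w/\max w$. It does not increase if $p\ge q\max_{n\ne0}w(n)/w(0)$.*

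*Proof.* With the edge deleted, let $D(n)$ be the probability that $\sigma-\sigma'=n$, and let $f(n)$ be the corresponding conditional average of $F$. The above inequality gives $f(n)\le f(0)$. It also makes the Fourier coefficients of $D$ nonnegative, so $D(0)=\max D\ge1/q$. Contraction raises $\langle F\rangle$ by

$$\frac{\sum_n w(n)D(n)[f(0)-f(n)]}{\sum_n w(n)D(n)} .$$

The contracted and deleted values differ by $\sum_nD(n)[f(0)-f(n)]$. The ratio of these two quantities lies between the two stated thresholds. ∎

Call a normalized weight on $\mathbb Z_q$ *unimodal* if it is even, nonincreasing in $|n|$, and has Fourier transform $\hat w\ge0$. Time edges are unimodal. Set $g(w)=1-\max_{n\ne0}\hat w(n)$.

**Lemma 2.** *Series and parallel composition preserve unimodality, and*

$$1-g_{\rm series}\le(1-g_1)(1-g_2),\qquad g_{\rm parallel}\ge q^{-4}g_1g_2,\qquad \frac{\min w}{\max w}\ge1-2q(1-g). \tag{3}$$

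*Proof.* Parallel composition multiplies weights, which preserves unimodality. Series composition convolves them. A unimodal weight is a positive combination of indicators of centered arcs, and the overlap of two arcs does not increase with their displacement, so convolution preserves it too.

The first inequality follows by Fourier transform. For the second, use $8w(1)/q^2\le g\le2q\,w(1)$ and $w_{\rm parallel}(1)\ge w_1(1)w_2(1)$. The third follows from $|qw(n)-1|\le q(1-g)$. ∎

## III. SDRG decimation rules and the main inequality

We use the Ising rules with the maximum rule [4,5]:

$$\tilde h=h_ih_j/J_{ij},\qquad \tilde J_{kl}=\max(J_{kl},\,J_{ki}J_{il}/h_i).$$

They do not involve $q$. At energy scale $e^{-\Delta\Gamma}$, write fields as $e^{-\Delta(\Gamma+b)}$ and bonds as $e^{-\Delta(\Gamma+\ell)}$. We call $b$ the *budget* of a cluster and $\ell$ the *length* of a link. All budgets and lengths decrease at unit rate in $\Gamma$.

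- When a length vanishes, the two clusters merge and their budgets add.
- When a budget vanishes, the cluster dies, and its links are joined in pairs with lengths added.
- Of two parallel links, the shorter is kept.

Ties are broken arbitrarily. The flow depends only on $(\beta,\zeta)$. It partitions the sites into final clusters $\mathcal C$, which die at times $\Gamma_{\mathcal C}$. Define

$$\Sigma(t;\beta)=\sum_{\mathcal C}|\mathcal C|^2\exp\big(-t\,e^{-\Delta\Gamma_{\mathcal C}}\big). \tag{4}$$

**Theorem.** *There are positive constants $c_0,c_1,c_2$, depending only on $q$ and $d$, with the following property. Let $2\le\beta_i\le B$ and $2\le\zeta_{ij}\le\infty$, and suppose that $\eta=c_0B\Delta^{-1/2}\le1/2$. Then, for both models, on every finite subset of $\mathbb Z^d$ and for all $t\ge0$,*

$$c_1\,\Sigma(t;\beta-\eta)\le S(t)\le c_2\,\Sigma(t;\beta+\eta). \tag{5}$$

The lower limit 2 only fixes the unit of energy.

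### A. Four properties of the flow

Let the SDRG run for a duration $\gamma$.

**(a)** Clusters with initial budgets $b_j>\gamma$ survive. A cluster that contains several of them at the end has budget at least $\sum_j(b_j-\gamma)$.

**(b)** The shortest-path distance between surviving clusters decreases by at least $\gamma$, or they merge.

**(c)** The budget of a surviving cluster is at most the initial total of its constituents minus $\gamma$.

**(d)** Let $\tilde d$ be the shortest-path distance between initial clusters for the lengths $(\ell-\gamma)_+$. Clusters that merge have $\tilde d=0$, and each final length is at least the corresponding $\tilde d$.

Properties (a)–(c) hold because decimations conserve the total budget and the distances between the remaining clusters. For (d), the inequality $(\ell-s)_+\ge\tilde d$, where $s$ is the remaining duration, is preserved by each rule, since $(\ell_1+\ell_2-s)_+\ge(\ell_1-s)_++(\ell_2-s)_+$.

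### B. Scales

Take a large constant $a=a(q,d)$ and set

$$\epsilon=\sqrt{a/\Delta},\qquad \eta=25B\epsilon,\qquad \lambda=1-14\epsilon,\qquad \mu=1+6\epsilon,$$

$$\Gamma_k=(1+\epsilon)^k,\qquad \gamma_k=\Gamma_{k+1}-\Gamma_k=\epsilon\Gamma_k .$$

The hypothesis implies $\epsilon\le1/100$ and $B\le\Delta$.

Let $\tau_k$ be the largest power of 16 not exceeding $e^{\Delta\Gamma_k}$. Time is divided into nested *$k$-blocks* of length $\tau_k$. The ratio $R_k=\tau_{k+1}/\tau_k$ is within a factor 16 of $e^{\Delta\gamma_k}$. We have

$$\Delta\epsilon\gamma_k\ge a,\qquad \Delta\gamma_k\ge a(k+1),\qquad \Delta\gamma_k\ge\sqrt{a\Delta\Gamma_k}. \tag{6}$$

For $a$ large, any fixed constant is therefore less than $e^{\Delta\epsilon\gamma_k}$, and $R_k$ exceeds any fixed power of $\Delta\Gamma_k$ or of $10^{k+1}$. Within a step $k\to k+1$ we write $\gamma,R$ for $\gamma_k,R_k$. The letter $C$ denotes constants depending only on $q$ and $d$.

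The couplings are fixed throughout the proof. The symbols $\mathbb P$ and $\mathbb E$ refer to auxiliary independent variables, for which we use two standard facts [16]. Increasing events are positively correlated (Harris). The probability that increasing events occur on disjoint sets of variables is at most the product of their probabilities (BK).

## IV. The upper bound

### A. A deterministic schedule

At stage $k$, the living sites are partitioned into *groups*, with budgets and positive lengths. At stage 0 the groups are single sites, with $b=\beta_i-1+\epsilon$ and $\ell=\zeta_{ij}-1-3\epsilon$. A step consists of three operations.

1. Groups with $b\le0$ die.
2. The new length between two survivors is the least total length of a chain joining them through dying groups, minus $(1+3\epsilon)\gamma$. The direct link counts as a chain.
3. Survivors connected by nonpositive new lengths merge, and the shortest of parallel links is kept.

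A new group $A=A_1\cup\dots\cup A_r$, $r\ge1$, receives the budget

$$b(A)=\sum_j\big(b(A_j)-\gamma\big)+3(r-1)\gamma+\epsilon\gamma+2\gamma|A|R^{-1/4}. \tag{7}$$

The last term prevents large groups from dying.

**Lemma 3.** *A group $D$ dying at stage $k$ has $|D|\le4R_k^{1/4}$. It is contained in a final cluster of the SDRG for $(\beta+\eta,\zeta)$ with $\Gamma_{\mathcal C}\ge\Gamma_{k+1}$.*

*Proof.* By (7), $b(A)>-\gamma$, and $b(A)>0$ if $|A|>R^{1/4}$. Since $R_{k-1}\le256R_k$, the size bound follows.

Put $\sigma_k=\sum_{j\ge k}2\gamma_jR_j^{-1/4}\le\epsilon$ and $\Psi(A)=b(A)+3\gamma_k+\sigma_k|A|$. Then $\Psi>2\gamma_k$, and (7) gives

$$\Psi(A)=\sum_j\Psi(A_j)-(r-4\epsilon)\gamma .$$

Run the SDRG with data $(\lambda(\beta+\eta),\lambda\zeta)$, which only multiplies all death times by $\lambda$. We claim that, at time $\Gamma_k$:

- each group lies in a living cluster;
- each cluster has budget at least $\mu\sum\Psi(A)$, summed over its groups;
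- the distance between the clusters containing $A$ and $A'$ is at most $\lambda\ell(A,A')$.

This holds at $k=0$ because $\lambda(\beta+\eta)\ge\mu\beta$, $\mu(1-5\epsilon)\ge1$ and $\lambda(1+3\epsilon)\le1$.

Suppose it holds at stage $k$. By (a), all clusters containing groups survive until $\Gamma_{k+1}$. The triangle inequality and (b) give the new distance bound, so groups that merge are in the same cluster. Finally, $\mu\Psi(A)\le\sum_j(\mu\Psi(A_j)-\gamma)$, and (a) gives the new budget bound. ∎

In particular, every group eventually dies.

### B. From spins to percolation

By Lemma 1, we may contract each space edge with probability $2qJ_{ij}\delta$ and delete it otherwise. The contracted edges are called *bridges*. The points $(x,0)$ and $(y,t)$ are marked by two more bridges, the *sources*. These lead to two extra sites, which form separate groups and never die.

A clock line jumps by one unit at a time, so it cannot be cut at a single point with probability proportional to $h\delta$. We instead cut a whole group when it dies.

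Let $T_k=\sqrt{R_k}\,\tau_k$. For a group $D$ dying at stage $k$, divide its space-time into *cells* $D\times I$ of duration $T_k$. Even cells are always open. Odd cells are open or closed according to a rule given below.

A *$k$-component* is a maximal connected set of open cells of groups that died before stage $k$. Two cells are adjacent if they are consecutive or joined by a bridge. A bridge with both ends on living sites also counts as a component.

The *feet* of a component are the ends of its bridges on living sites. A $k$-component is *long* if two of its feet belong to different groups or are at least $\tau_k$ apart in time. Otherwise it is *short*.

Let $A\times I$ be either a new group $A_1\cup\dots\cup A_r$ times a $(k+1)$-block, or a cell of stage $k$ (with $r=1$). It is *clean* if it contains no foot of a long $k$-component. Number the $k$-blocks of $I$ from zero, and let $I'$ run over the odd ones except the last. Define

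$$g(A,I)=\mathbf 1[\text{clean}]\;q^{-4(r-1)}\prod_{j=1}^r\Big[1-\prod_{I'}\big(1-g(A_j,I')\big)\Big], \tag{8}$$

starting from $g=e^{-\Delta b}$ at stage 0. An odd cell is *closed* if $g\ge1-1/(20q)$ and an independent coin, of success probability $9/10$, succeeds.

**Lemma 4.** *$\langle F\rangle$ is at most the probability that the two sources end in the same component.*

*Proof.* We show by induction that a clean $A\times I$ can be reduced, by contractions, to a two-terminal series-parallel network with two properties. First, its weight satisfies $g(w)\ge g(A,I)$. Second, the feet in $I$ of any one $k$-component are identified with each other, and with the nearer terminal if the component also has a foot outside $I$.

Identify the lines of $A$ at each end of $I$. For each $A_j$, contract to a point the even $k$-blocks, the last block, and the odd blocks that are not clean. Reduce the remaining blocks by induction. For $k=0$ they are bare time segments, for which (3) and (6) give $g(w)\ge e^{-\Delta b}$.

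A $k$-component with a foot in $I$ is short, so its feet lie in a single $A_j$ and in two consecutive blocks. If none of them lies in an uncontracted block, they are identified as required. Otherwise the component is an unchanged short $(k-1)$-component, and the induction hypothesis applies. The network is thus $r$ chains in parallel, and (3) gives (8).

Now proceed through the stages. At stage $k$, contract the even cells and those with $g<1-1/(20q)$. Every other cell is clean and reduces to an edge with $\min w/\max w\ge9/10$. Lemma 1 replaces this edge by the coin. No operation decreases the average of $\langle F\rangle$. At the end, distinct components carry independent uniform spins. ∎

Adding bridges or failed coins can only decrease $g$, open cells and enlarge components. The *certificate* of a component consists of its incident bridges and its failed coins.

Any configuration containing this certificate has all the cells of the component open and connected. Indeed, a cell is opened by its coin or by long components of earlier stages with a foot in it, and these belong to the same component. Distinct $k$-components have disjoint certificates.

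### C. Probability estimates

In this subsection the sources are absent. For living sites $i,j$, set

$$K_k(i,j)=\sup_s\ \delta^{-1}\,\mathbb E\sum e^{|s-s'|/10T_{k-1}} .$$

The sum is over pairs of distinct feet $(i,s)$, $(j,s')$ of a common $k$-component. For $k=0$ the exponential is 1. Let $\omega_k=e^{-\Delta(\Gamma_k+3\gamma_k)}$.

**Lemma 5.** *At each stage,*

$$\mathbb E\,g(A,I)\ge\exp\big[-\Delta\max\big(b(A),\gamma_k/4\big)\big]. \tag{9}$$

*Moreover, there is a symmetric matrix $V_k$, with row sums at most $8qd$, such that $K_k\le V_k$ and*

$$K_k(i,j)\le V_k(i,j)\,\omega_k\,e^{-\Delta\ell(A,A')}\qquad(i\in A,\ j\in A'\ne A). \tag{10}$$

*Proof.* At stage 0, take $V_0=2q$ on neighboring pairs. Assume the statement at stage $k$. Since $\tau_k/T_{k-1}=\sqrt{R_{k-1}}\gg\Delta\Gamma_k$, feet of long components occur on each site at a rate at most $C\omega_k$ per unit time. Harris' inequality, applied to the individual bridges, shows that $A\times I$ is clean with probability at least $e^{-|A|/R}$.

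*Proof of (9).* Introduce independent uniform variables $U_{j,I'}$ on $[0,1]$ and the increasing events $Y_{j,I'}=\{g(A_j,I')<U_{j,I'}\}$. Each event is certified by the $k$-components having a foot in $A_j\times I'$.

If $A\times I$ is clean, these components are short, hence distinct for distinct odd blocks. For fixed $j$, the events $Y_{j,I'}$ then occur together only if they occur disjointly. Harris' inequality followed by BK gives

$$\mathbb E\,g(A,I)\ge e^{-|A|/R}\,q^{-4(r-1)}\prod_j\big[1-(1-\pi_j)^n\big], \tag{11}$$

where $\pi_j$ is the right side of (9) for $A_j$ and $n$ is the number of blocks $I'$.

For a $(k+1)$-block, $n=R/2-1$. The right side of (11) is then at least $e^{-\Delta v}$, where

$$v=\sum_j\big(b(A_j)-\gamma\big)_++r\epsilon\gamma+|A|/R .$$

Comparison with (7) gives $v\le b(A)$, except possibly when $r=1$, $b(A_1)<\gamma$ and $|A|\le R^{1/4}$. In that case $v\le\gamma_{k+1}/4$. This proves (9) at stage $k+1$.

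For a cell, $n=\sqrt R/2-1$, $\pi_1\ge R^{-1/4}/2$ and $|A|\le4R^{1/4}$. Hence $\mathbb E\,g$ is as close to 1 as we wish. By Markov's inequality, an odd cell is open with probability at most $0.11$.

*Proof of (10).* Call the even cells of stage $k$ *nodes*. A long $k$-component *touches* a node if it has a foot in that cell or in one of its two neighbors. Nodes become connected by two kinds of steps:

1. crossing a clean open odd cell;
2. passing between two nodes touched by the same long component.

Suppose two feet are joined at stage $k+1$ but not at stage $k$. A shortest chain between them uses distinct long components, including the first and last, and distinct clean cells. Each clean open cell is certified by its coin and its own short components. All certificates along the chain are therefore disjoint, and BK applies.

Weight a step of duration $s$ by $e^{|s|/10T_k}$. From a given node, the steps within its own group $D$ contribute as follows.

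- Steps of the first kind contribute at most $0.22\,e^{1/5}$.
- Steps of the second kind and of duration at most $4T_k$ contribute at most $CT_k|D|\omega_k$.
- Longer steps contribute at most $CT_k|D|e^{-\tau_k/20T_{k-1}}$.

The total is less than $1/2$, so summing over all consecutive steps within one group costs a factor at most 2. Steps to another group $D'$ contribute at most $CT_k\sum_{i\in D,\,j\in D'}K_k(i,j)$.

Let $K^\circ$ be $K_k$ restricted to pairs in different groups. Let $\Pi(i,j)=CT_k$ when $i$ and $j$ are in the same dying group, and zero otherwise. On surviving sites we obtain

$$K_{k+1}\le K_k+\sum_{m\ge1}(K^\circ\Pi)^mK^\circ . \tag{12}$$

By Lemma 3, the row and column sums of $\omega_kV_k\Pi$ are at most $CR^{3/4}\tau_k\omega_k\le R^{-2}$. Set

$$V_{k+1}=\sum_{m\ge0}(\omega_kV_k\Pi)^mV_k .$$

This matrix is symmetric. Its row sums stay below $4qd\prod_j(1-R_j^{-2})^{-1}\le8qd$.

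Insert (10) into (12). Lengths add along each chain, and $\omega_k=\omega_{k+1}e^{\Delta(1+3\epsilon)\gamma}$. This gives (10) with the new lengths of the schedule, as well as $K_{k+1}\le V_{k+1}$. ∎

### D. Summation over the sources

Place one source at $(x,s)$. Let $Z_k(x,i)$ be the supremum over $s$ of the expected number of feet $(i,s')$ of its $k$-component, weighted by $e^{|s-s'|/10T_{k-1}}$. Then $Z_0$ is the identity.

In a shortest chain starting from a source, only the first component contains it. The other certificates are those of the model without sources. The argument leading to (12) therefore gives

$$Z_{k+1}\le Z_k\sum_{m\ge0}(\Pi K^\circ)^m .$$

Consequently $\sum_xZ_k(x,i)\le2$ for every $k$ and $i$.

Likewise, the probability that the two sources become connected through nodes of stage $k$ is at most the $(x,y)$ entry of

$$C\,e^{-t/10T_k}\;Z_k\,\frac{\Pi}{T_k}\sum_{m\ge0}(K^\circ\Pi)^m\,Z_k^{\mathsf T}.$$

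The sum of all entries is at most $Ce^{-t/10T_k}\sum_D|D|^2$, where $D$ runs over the groups dying at stage $k$. By Lemma 3, each $D$ lies in a final cluster with $10T_k\le e^{\Delta\Gamma_{\mathcal C}}$. Also $\sum_{D\subset\mathcal C}|D|^2\le|\mathcal C|^2$. Summing over $k$ and applying Lemma 4 proves the upper bound in (5).

## V. The lower bound

### A. Reduction to percolation

By Lemma 1, we may delete each time edge with probability $qh_i\delta$ and contract it otherwise. Next, reduce each space interaction to $\delta J_{ij}\cos(\phi-\phi')$ and enlarge the spin space from $\mathbb Z_q$ to $\mathbb Z_{2q}$. By the inequality of Sec. II, neither change increases $\langle F\rangle$.

Rotate the spins so that $\phi=\pi(n+\frac12)/q$. Then $|\sin\phi|\ge s_q=\sin(\pi/2q)$, and by symmetry

$$\langle F\rangle=2\langle\sin\phi_{x,0}\,\sin\phi_{y,t}\rangle .$$

Given the cosines, the signs of the sines form an Ising ferromagnet with couplings at least $s_q^2\delta J_{ij}$. This is Wolff's embedding [17]. The Fortuin–Kasteleyn measure of an Ising model with couplings $K$ dominates independent percolation with probabilities $\tanh K$ [18]. Hence

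$$\langle F\rangle\ge2s_q^2\;\mathbb P\big[(x,0)\leftrightarrow(y,t)\big], \tag{13}$$

where time lines are cut at rate $qh_i$ and bridged at rate $s_q^2J_{ij}/2$.

### B. A second schedule

At stage $k$ there are disjoint sets of sites, called *atoms*, with budgets and with link lengths $\ell\ge\gamma_k/100$. At stage 0 they are single sites, with $b=\beta_i-1-\epsilon$ and $\ell=\zeta_{ij}-1+\epsilon$. A step consists of three operations.

1. Atoms with $b<10\gamma$ die. Links between survivors are replaced by shortest chains through dying atoms.
2. A link is *strong* if $\ell\le\gamma/8$. The connected components of the graph of strong links are called *families*. Partition each family of at least two atoms into stars of at least two atoms. This is possible in any connected graph.
3. The stars and the isolated survivors are the new atoms.

A new atom with members $A_1,\dots,A_r$ and its links receive

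$$b'=\sum_j\big(b(A_j)-\gamma\big)-\epsilon\gamma,\qquad \ell'=\max\big(\ell-(1-\epsilon)\gamma,\ \gamma_{k+1}/100\big), \tag{14}$$

where $\ell$ is the shortest link between members of the two new atoms. Merging only stars keeps the atoms small, even when a family spans the system.

**Lemma 6.** *If $x$ and $y$ lie in the same atom at a stage $k\ge1$, then*

$$\mathbb P\big[(x,0)\leftrightarrow(y,t)\big]\ge\tfrac14\exp\big(-te^{-\Delta\Gamma_k}\big).$$

*Proof.* For every $k$-block $I$ we construct increasing events $G(A,I)$, called *good*, and link events $L(A,A',I)\subset G(A,I)\cap G(A',I)$. A good block has a representative space-time point. With $\rho_k=1000^k$, we require three properties.

**(i)** Representatives of consecutive good blocks of an atom are connected. On $L(A,A',I)$, the representatives of $A$ and $A'$ are connected.

**(ii)** Each event depends only on $I$ and its two neighboring blocks, within a spatial region containing the atoms concerned. The region has diameter at most $\rho_k$ for $G$ and at most $\rho_k\ell/\gamma_k$ for $L$.

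**(iii)** $\mathbb P(L)\ge e^{-\Delta\ell}$. Moreover, a collection of pairs $(A,I)$ is entirely bad with probability at most $\prod e^{-\Delta b(A)}$, provided blocks of the same atom are separated by at least two other blocks.

At stage 0, a block is good if it has no cut. A link occurs if both blocks are good and contain a bridge between them. The three properties follow from (6).

For a chain through dying atoms, intersect its link events. Lengths and diameter bounds add, and Harris' inequality preserves (iii).

*New good events.* A new atom occupies a region of diameter at most $3\rho_k$, so $r\le C\rho_k^d$. Divide time into *windows* of $\sqrt R$ $k$-blocks, and windows into *slots* of $R^{1/4}$ $k$-blocks.

A slot is a *junction* if all members are good throughout it and each link of the star occurs somewhere in it. This fails with probability at most

$$rR^{1/4}e^{-10\Delta\gamma}+r\big(1-e^{-\Delta\gamma/8}\big)^{R^{1/4}/4}\le\tfrac12 .$$

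Alternate slots are independent. A window therefore lacks a junction with probability at most $2^{-R^{1/4}/2}$.

For a $(k+1)$-block $I$, let $I^+$ be $I$ together with the next window. Declare $I$ good if both of the following hold:

- every window of $I^+$ contains a junction;
- for any two consecutive windows of $I^+$, some member is good throughout both.

Take the representative in the first junction. All members are connected at a junction, and a good member connects the junctions of consecutive windows. Thus (i) holds for the new good events.

*Joint probability of bad events.* Let $X$ denote failure of the first condition and $W$ failure of the second. For each event $W$, choose a pair of windows and one bad $k$-block per member. A union bound and (iii) show that an admissible collection of events $W$ has probability at most $\prod p$, where

$$p=\sqrt R\,\prod_j\Big(2\sqrt R\,e^{-\Delta b(A_j)}\Big).$$

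We have $2p\le e^{-\Delta b'}$. Also, $p\ge p_0=e^{-C\Delta B\rho_k^d}$, because $\sum_jb(A_j)\le B|A|$.

The space-time region of a pair $(A,I)$ meets those of at most $N_0=C\rho_k^d$ pairs. By (6),

$$\mathbb P(X)\le2\sqrt R\;2^{-R^{1/4}/2}\le p_0^{N_0}.$$

In an entirely bad collection, choose a maximal set of pairs on which $X$ occurs and whose regions are disjoint. On every pair whose region avoids these, $W$ occurs. These events $W$ are independent of the chosen events $X$.

Each chosen $X$ removes at most $N_0$ factors $p$ and supplies a factor $p_0^{N_0}$. Summing over the possible chosen sets gives at most $\prod(2p)$. This is the second part of (iii).

*New links.* Call $I$ *perfect* if all members are good throughout $I^+$ and each of its windows has a junction. This has probability at least $1-1/R$. It implies that $I$ is good, and that its representative is connected to those of all members in all $k$-blocks of $I$.

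The new link occurs if $I$ is perfect for both atoms and the shortest old link occurs somewhere in $I$. Its probability is at least

$$\tfrac14\min\big(1,\,Re^{-\Delta\ell}/4\big)\ge e^{-\Delta\ell'} .$$

Its region has diameter at most $\rho_k\ell/\gamma+6\rho_k$. This is at most $\rho_{k+1}\ell'/\gamma_{k+1}$, since $\ell'\ge\ell/110$ and $\ell'\ge\gamma_{k+1}/100$. The induction is complete.

*Conclusion.* The point $(x,0)$ is connected to its stage-$k$ representative if its 0-block is good and all its higher blocks are perfect. This has probability at least $9/10$, and the same holds for $(y,t)$.

It remains to require that the at most $t/\tau_k+2$ blocks between them are good. Each fails with probability at most $e^{-8\Delta\gamma_{k-1}}\le1/100$. Harris' inequality and $\tau_k>e^{\Delta\Gamma_k}/16$ give the result. ∎

### C. Comparison with the SDRG

**Lemma 7.** *Each final cluster $\mathcal C$ of the SDRG for $(\beta-\eta,\zeta)$ is contained in one atom at some stage $k\ge1$ with $\Gamma_k\ge\Gamma_{\mathcal C}$.*

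*Proof.* For a family, set $\mathcal B=\sum_A\big(b(A)-3\gamma_k\big)$. Each term is positive. If its $n$ atoms produce $n'$ new atoms, (14) changes this sum by

$$\big[2n-(3+4\epsilon)n'\big]\gamma\ \ge\ -(1+4\epsilon)\gamma, \tag{15}$$

because either $n=n'=1$ or $n'\le n/2$. Stars survive the next stage, since their budgets exceed $17\gamma$. The stars of one family remain connected by strong links.

Let $D_k$ be the shortest-path distance between families, with links inside a family counted as zero. Links between different families have $\ell>\gamma/8$. By (14), a path of total length $D_k$ acquires total length at most

$$\max\big(D_k-(1-\epsilon)\gamma,\ D_k/12\big).$$

The deaths at the next stage preserve this total. If the second entry is the larger, the total is at most $\gamma/11$, and the two families merge. Hence families that survive and remain distinct satisfy

$$D_{k+1}\le D_k-(1-\epsilon)\gamma. \tag{16}$$

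Run the SDRG with data $(\mu(\beta-\eta),\mu\zeta)$. We claim that at time $\Gamma_k$ each living cluster lies in a family, and that

$$\lambda\mathcal B\ge\sum_{\text{clusters in the family}}(b+10\gamma_k),\qquad \ell\ge\mu D_k+2\gamma_k . \tag{17}$$

The second inequality concerns SDRG links between clusters in different families. At $k=0$, the claim follows from $\mu(\beta-\eta)\le\lambda\beta$ and

$$\lambda(1+4\epsilon)\le1-10\epsilon,\qquad \mu(1-\epsilon)\ge1+2\epsilon. \tag{18}$$

Assume it at stage $k$. By (d), clusters merge before $\Gamma_{k+1}$ only within a family.

If a family still contains a living cluster at $\Gamma_{k+1}$, then (c), (15) and (18) give the first inequality of (17) for its descendants. A single descendant therefore has $b'\ge10\gamma_{k+1}$ and survives. The inequality is preserved when new families form, because $\mathcal B$ is additive with positive terms.

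By (d) again, each new SDRG length between different families is at least $\mu D_k+\gamma$. Equations (16) and (18) then give the second inequality of (17).

Finally, let $\Gamma_k<\mu\Gamma_{\mathcal C}\le\Gamma_{k+1}$. The constituents of $\mathcal C$ lie in one family of stage $k$. A family loses no sites while it has at least two atoms, and each such step reduces the total number of atoms. Thus $\mathcal C$ lies in a single atom at some stage after $k$. ∎

Equation (13) and Lemmas 6 and 7 give the lower bound in (5), with $c_1=s_q^2/2$. The theorem is proved.

## VI. Critical behavior of the 2D and 3D models

Take $h_i=e^{-\Delta(\beta_i-\theta)}$, where $\theta$ is the control parameter. Let the $\beta_i$ be bounded random variables and the $\zeta_{ij}$ be bounded below, with laws independent of $\Delta$. After a change of energy unit, the theorem applies on any bounded interval of $\theta$, with $\eta=O(\Delta^{-1/2})$.

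This covers the bond distribution of Ref. [7], with either a constant field or its field distribution cut off from below. Without the cutoff, $B=O(\ln L)$ with high probability in a box of side $L$, and the shift becomes $O(\Delta^{-1/2}\ln L)$.

### A. Critical point and exponents

Let $\mathcal E=-\lim_{t\to\infty}t^{-1}\ln S(t)$ be the lowest excitation energy reached by the order parameter. Let $\Gamma_{\max}$ be the death time of the last SDRG cluster. Equation (5) gives, for every sample,

$$\Gamma_{\max}(\theta+\eta)\le\Delta^{-1}\ln(1/\mathcal E)\le\Gamma_{\max}(\theta-\eta). \tag{19}$$

Denote disorder averages by an overline. Define the magnetization, the dynamical exponent and the tunneling cost per site by

$$m^2=\limsup_{L\to\infty}\frac{\overline{S(0)}}{L^{2d}},\qquad z=\limsup_{L\to\infty}\frac{\overline{\ln(1/\mathcal E)}}{\ln L},\qquad s=\limsup_{L\to\infty}\frac{\overline{\ln(1/\mathcal E)}}{L^d}.$$

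Define $m_*,z_*,s_*$ in the same way from $\sum_{\mathcal C}|\mathcal C|^2$ and $\Gamma_{\max}$. These three functions depend neither on $q$, nor on $\Delta$, nor on the model. Since (5) is uniform in $L$,

$$c_1m_*^2(\theta+\eta)\le m^2(\theta)\le c_2m_*^2(\theta-\eta), \tag{20}$$

$$z_*(\theta+\eta)\le z(\theta)/\Delta\le z_*(\theta-\eta), \tag{21}$$

and $s/\Delta$ obeys the analogue of (21). Three consequences follow.

**Common critical point.** Let $\theta_c=\sup\{\theta:m>0\}$ and $\theta_*=\sup\{\theta:m_*>0\}$, and take $\theta_*$ inside the interval considered. Then, for every $q$ and both models,

$$|\theta_c-\theta_*|\le\eta=O(\Delta^{-1/2}).$$

**Comparison with the Ising Hamiltonian.** Apply (20) and (21) twice, using the larger of the two values of $\eta$. The quantities $z$ and $s$ of any clock or Potts model then lie between those of the Ising model at $\theta\pm2\eta$. The same holds for $m$ up to constant factors. No scaling hypothesis is needed.

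**Exponents.** Suppose that the Ising SDRG obeys, up to bounded factors near $\theta_*$, the infinite-disorder scaling laws

$$m_*\asymp(\theta_*-\theta)^{\nu(d-d_f)},\qquad s_*\asymp(\theta_*-\theta)^{\nu(d-\psi)},\qquad z_*\asymp(\theta-\theta_*)^{-\nu\psi}. \tag{22}$$

The first two refer to the ordered side and the third to the paramagnetic side. If $|\theta-\theta_c|\ge4\eta$, then $|\theta\pm\eta-\theta_*|$ lies between $\frac12|\theta-\theta_c|$ and $\frac32|\theta-\theta_c|$. Hence $m$, $s/\Delta$ and $z/\Delta$ obey the same laws about $\theta_c$, with constants independent of $\Delta$.

The three powers in (22) determine $\nu$, $d_f$ and $\psi$. In this regime, which spans arbitrarily many decades as $\Delta$ grows, the three exponents estimated in Ref. [7] are therefore exactly independent of $q$.

### B. Griffiths singularities

Let the couplings be independent and identically distributed. Suppose that, for some $\zeta_0$ and $v>0$, a site has $\beta_i-\theta-\eta\ge\zeta_0+v$ with probability $p>0$, and a bond has $\zeta_{ij}\le\zeta_0$ with probability $p'>0$, where $pp'<1$.

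With probability tending to one, a box of side $L$ contains a row of

$$n=(1-o(1))\,\frac{d\ln L}{\ln(1/pp')}$$

such sites joined by such bonds. By (a) and (b), they belong at time $\zeta_0$ to one cluster of budget at least $nv$. Equation (19) gives

$$z\ge\frac{\Delta\,d\,v}{\ln(1/pp')}. \tag{23}$$

Wherever such rare regions exist in the paramagnetic phase, the clock model is thus gapless at strong disorder, with $z$ growing at least linearly in $\Delta$. This confirms the possibility, raised in Ref. [7], that its Griffiths singularities appear at stronger disorder. It says nothing about the particular binary distribution simulated there.

## VII. Conclusions

The structure factor of the random quantum clock and Potts Hamiltonians has been bounded from both sides by the Ising SDRG, for all $q$, in every dimension and uniformly in the volume. The number of states enters only through constant prefactors and a shift of order $\Delta^{-1/2}$ of the control parameter. Neither the $q$-dependent factor in the clock decimation rules nor the chaotic flow that it produces affects the quantities considered here at this accuracy.

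The result has three limits. The constants are large, so it does not reach the disorder strengths $\Delta\le8$ used in Ref. [7]. The power laws (22) of the Ising SDRG are not proved here. Finally, the limit $\theta\to\theta_c$ at fixed $\Delta$ remains open: any dependence of the exponents on $q$ is confined to the window $|\theta-\theta_c|=O(\Delta^{-1/2})$, but it is not excluded there.
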